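\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Sharp thresholds for dynamical Gibbs-non-Gibbs transitions in lattice Widom-Rowlinson and Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the soft-core Widom-Rowlinson model on $\Z^d$, $d\ge2$, including the Ising model, under independent symmetric spin flips. The evolved measure is Gibbs at all times if and only if the repulsion $\beta$ is at most the Ising critical value $\beta_c$, for all intensities and all initial Gibbs measures. For $\beta>\beta_c$ it is non-Gibbs on a time interval which ends exactly at the recovery time of the hard-core model. For large $\beta$ we locate the beginning of this interval up to a factor independent of $\beta$. In contrast to the hard-core model, every translation-invariant initial measure stays almost surely Gibbs. The main tool is a multi-scale chessboard estimate, combined with a bisection that balances the two hidden phases without any symmetry.
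\end{abstract}

\section{Introduction}

A Gibbs measure can lose the Gibbs property when its spins are flipped independently for a finite time. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR} discovered this for the low-temperature Ising model on $\Z^d$. In zero field the evolved measure is Gibbs at small times and non-Gibbs at large times. In a nonzero field it is non-Gibbs at intermediate times and Gibbs again at large times. The cause is a phase transition of the time-zero system conditioned on the configuration at time $t$, which is called the constrained first-layer model. For more recent results on trees see \cite{BKK,BKS}.

Jahnel and K\"ulske \cite{JK} showed that the continuum Widom-Rowlinson model loses the Gibbs property immediately, and recovers it at an explicit time $t_G$ if the intensities are unequal. Kissel and K\"ulske \cite{KK} found the same behavior for the hard-core model on the lattice. For the soft-core model with repulsion $\beta$ they proved the Gibbs property at small times, at all times if $\beta<\log\frac{2d+1}{2d-1}$, and at large times under strong asymmetry. They proved its failure for the symmetric model when repulsion, intensity and time are all large.

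The present paper determines exactly for which parameters the soft-core model has a dynamical transition, and exactly when it recovers. The results also cover the Ising model, where they extend those of \cite{EFHR} for independent flips to all temperatures.

Several inputs are due to others. The Gibbs property up to the critical point is a short consequence of an inequality of Ding, Song and Sun \cite{DSS}. Above the critical point we use the coarse graining of Pisztora \cite{Pis} and Bodineau \cite{Bod}, as Ding, Liu and Xia \cite{DLX} did for random fields. In the symmetric case, conditioning on the checkerboard configuration gives the Ising antiferromagnet in a uniform field. Its low-temperature phase transition is due to Dobrushin \cite{Dob}, and Jiang and Lang \cite{JL} have recently studied it by chessboard estimates for the joint spin-bond measure. Our first step is of a similar kind, and we claim no novelty for phase coexistence in that model.

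The main difficulty is the asymmetric case. No symmetry balances the two phases there, and a single periodic conditioning cannot be expected to balance them on a whole interval of times. We correct the conditioning by bisection on a sequence of growing scales, and show that the chessboard estimate improves faster than the corrections can spoil it.

Section~\ref{sec:setup} contains the models and the results. Theorem~\ref{thm:main} gives the critical repulsion and the recovery time, and Theorem~\ref{thm:low} gives the order of the loss time. Theorem~\ref{thm:as} concerns the almost sure Gibbs property, and Theorem~\ref{thm:hc} completes the list of Gibbs times for the hard-core model. Section~\ref{sec:static} provides estimates for Ising models in inhomogeneous fields. They are applied to the evolved measures in Section~\ref{sec:dyn}.

\section{Setup and main results}\label{sec:setup}

\subsection{The hard-core and soft-core models}

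Let $d\ge2$, $E=\{-1,0,1\}$, $\Omega=E^{\Z^d}$ and $\La_n=[-n,n]^d\cap\Z^d$. We write $\partial\La$ for the outer boundary of $\La$. Fix $\beta\in(0,\infty]$ and a probability measure $\alpha$ on $E$ with $\alpha(\pm1)>0$. The Widom-Rowlinson specification in a finite volume $\La$ has weights
\[
e^{-\mathcal H_\La(\omega)}\prod_{i\in\La}\alpha(\omega_i),\qquad
\mathcal H_\La(\omega)=\sum_{\{i,j\}\cap\La\neq\emptyset,\ i\sim j}\beta\,\one(\omega_i\omega_j=-1).
\]
Its set of Gibbs measures is denoted by $\G(\beta,\alpha)$. The model is \emph{soft-core} if $\beta<\infty$. It is \emph{hard-core} if $\beta=\infty$, and in that case we require $\alpha(0)>0$. Put
\[
J=\beta/2,\qquad h=\tfrac12\log\frac{\alpha(1)}{\alpha(-1)} .
\]
By symmetry we assume $h\ge0$. If $\alpha(0)=0$, the configuration space is $\{-1,1\}^{\Z^d}$ and we have the Ising model with coupling $J$ and field $h$. Let $\beta_c$ be twice the critical Ising coupling on $\Z^d$. For $d=2$ this is $\log(1+\sqrt2)$.

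A measure is \emph{Gibbs} if it is admitted by a quasilocal specification, that is, one whose kernels are continuous in the boundary condition. It is \emph{almost surely Gibbs} if it is admitted by a specification whose kernels are continuous at almost every configuration.

\subsection{Time-evolution}

Empty sites stay empty, and each particle changes its sign at rate one. Thus $p_t(0,0)=1$ and
\[
p_t(a,b)=\frac{e^{h_tab}}{2\cosh h_t}\quad(a,b\in\{-1,1\}),\qquad h_t=\tfrac12\log\coth t .
\]
For $\mu\in\G(\beta,\alpha)$ let $\PP$ be the joint law of the configurations $\omega$ at time $0$ and $\eta$ at time $t>0$, and let $\mu_t$ be the law of $\eta$. Define
\[
t_G=\tfrac12\log\frac{\alpha(1)+\alpha(-1)}{\alpha(1)-\alpha(-1)}\in(0,\infty].
\]
Then $t<t_G$ if and only if $h_t>h$, and $t_G=\infty$ in the symmetric case.

\begin{theorem}\label{thm:main}
Let $\beta<\infty$ and $\mu\in\G(\beta,\alpha)$.
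\begin{enumerate}
\item[(a)] If $\beta\le\beta_c$, then $\mu_t$ is Gibbs for all $t>0$.
\item[(b)] If $\beta>\beta_c$, there is $t_1=t_1(d,\beta,h)<t_G$ such that $\mu_t$ is non-Gibbs for all $t\in(t_1,t_G)$ and Gibbs for all $t>t_G$.
\item[(c)] If $\beta>\beta_c$ and $h>0$, then $\mu_{t_G}$ is Gibbs if and only if $\alpha(0)=0$.
\end{enumerate}
\end{theorem}

For strong repulsion the non-Gibbs interval reaches back to times of order $e^{-2d\beta}$.

\begin{theorem}\label{thm:low}
There is $C=C(d)$ such that the following holds for all $\beta<\infty$, all $\alpha$ and all $\mu\in\G(\beta,\alpha)$.
\begin{enumerate}
\item[(a)] If $\tanh t<e^{-2h}e^{-2d\beta}/(2d-1)$, then $\mu_t$ is Gibbs.
\item[(b)] If $\tanh t\ge e^{C(1+h)}e^{-2d\beta}$ and $t<t_G$, then $\mu_t$ is non-Gibbs.
\end{enumerate}
\end{theorem}

Part (a) is essentially the short-time bound of \cite{KK}. Part (b) shows that it has the right order in $\beta$.

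In the percolation regime of the hard-core model, the discontinuities can have full measure \cite{KK}. For finite $\beta$ the situation is the opposite.

\begin{theorem}\label{thm:as}
Let $\beta<\infty$ and let $\mu\in\G(\beta,\alpha)$ be translation invariant. Then $\mu_t$ is almost surely Gibbs for all $t>0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\beta<\infty$, let $\alpha$ and $\alpha'$ have the same field $h$, and let $\alpha(0)>0$. If $\mu_t$ is Gibbs for some $\mu\in\G(\beta,\alpha)$, then $\mu'_t$ is Gibbs for every translation-invariant $\mu'\in\G(\beta,\alpha')$.
\end{corollary}

\begin{remark}
It is conjectured in \cite{KK} that for $h=0$ and large $\beta$ there is a single transition time, equal to the time at which the Ising model first loses the Gibbs property. We do not prove the full conjecture. Theorem~\ref{thm:low} proves it up to a constant factor in time: both models are Gibbs before $C^{-1}e^{-2d\beta}$ and non-Gibbs at all times after $Ce^{-2d\beta}$, for a suitable $C=C(d)$. Corollary~\ref{cor} with $\alpha'(0)=0$ shows that the Widom-Rowlinson model loses the Gibbs property no later than a translation-invariant Ising state. The reverse inequality, and the absence of further transitions inside this window, remain open.
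\end{remark}

For the hard-core model, \cite{KK} treats $t\ne t_G$ and assumes that $\mu$ is the plus state if $h>0$ and translation invariant if $h=0$. We remove these restrictions.

\begin{theorem}\label{thm:hc}
Let $\mu\in\G(\infty,\alpha)$ and $t>0$. Then $\mu_t$ is Gibbs if and only if $t>t_G$.
\end{theorem}

\section{Proofs for the static models}\label{sec:static}

In this section $\beta<\infty$. Let $V\subset\Z^d$, let $g$ be a bounded field, let $\La$ be finite and let $\tau\in\Omega$. Consider the configurations which equal $\tau$ outside $\La$, equal $0$ on $\La\setminus V$, and take values $\pm1$ on $\La\cap V$. Let $\nu^\tau_{\La,g}$ be the probability measure on them with weights
\[
\exp\Big(J\sum_{\{i,j\}\cap\La\ne\emptyset,\ i\sim j}\omega_i\omega_j+\sum_{i\in\La}g_i\omega_i\Big).
\]
It is stochastically increasing in $\tau$ and $g$. The limits $\nu_g^\pm$ for $\tau\equiv\pm1$ are the largest and smallest Gibbs measures of the Ising model on $V$. They coincide if and only if $\nu^+_g(\omega_i)=\nu^-_g(\omega_i)$ for all $i$.

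We use the FKG, Griffiths and GHS inequalities and the Edwards-Sokal coupling; see \cite{FV,GHM}. The GHS inequality says that, for free or plus boundary conditions and $g\ge0$, the covariances $\Cov(\omega_i,\omega_j)$ are decreasing in $g$.

\subsection{Uniqueness and comparison of fields}

\begin{lemma}\label{lem:uniq}
The Ising model on any $V\subset\Z^d$ has a unique Gibbs measure in each of the following cases:
\begin{enumerate}
\item[(a)] $\beta\le\beta_c$;
\item[(b)] $\inf_V|g|>d\beta+\frac12\log(2d-1)$;
\item[(c)] $\eps:=\inf_V g>0$.
\end{enumerate}
\end{lemma}

For $V=\Z^d$, case (c) is treated in \cite{BC}. We need it for all $V$.

\begin{proof}
By translation it suffices to consider $\omega_0$, with $0\in V$.

(a) By \cite[Theorem 1.1]{DSS}, a ferromagnetic Ising model on a finite graph satisfies
$\langle\omega_0\rangle_{g+f}-\langle\omega_0\rangle_{g-f}\le\langle\omega_0\rangle_f-\langle\omega_0\rangle_{-f}$
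for all fields $g$ and $f\ge0$. Let $f$ be the field exerted by the plus boundary condition. Together with Griffiths' inequality, this bounds $\nu^+_g(\omega_0)-\nu^-_g(\omega_0)$ by twice the spontaneous magnetization on $\Z^d$. That magnetization vanishes for $\beta\le\beta_c$; see \cite{ADS} and the references there.

(b) Whatever its neighbors are, $\omega_i$ opposes $g_i$ with probability at most $(1+e^{2(\inf|g|-d\beta)})^{-1}<1/(2d)$. Hence Dobrushin's condition holds \cite[Theorem 8.7]{Geo}.

(c) Let $F_N(g)=\nu^0_{\La_N,g}(\omega_0)$ be the magnetization with free boundary condition. It increases to a limit $F$. We show $\nu_g^+(\omega_0)\le F\le\nu_g^-(\omega_0)$. Write $L_n=\La_n\setminus\La_{n-1}$.

By GHS, $\eps\sum_j\partial_jF_N(g)\le F_N(g)-F_N(g-\eps)\le1$. The plus boundary condition for $\La_n$ is a field of size at most $dJ$ on $L_n$. So for $1\le n\le N$, Griffiths and GHS give
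\[
\nu^+_g(\omega_0)\le F_N(g+dJ\one_{L_n})\le F_N(g)+dJ\sum_{j\in L_n}\partial_jF_N(g).
\]
Averaging over $n$ yields $\nu^+_g(\omega_0)\le F_N(g)+dJ/(\eps N)$, which proves the first inequality.

For the second, consider the Edwards-Sokal measure on a finite graph of degree at most $2d$, with fields at least $\eps$ and with the spins on a set $A$ fixed to $-1$. Let $D$ be the set of other vertices joined to $A$ by open paths. Reversing the spins on $A\cup D$ is a bijection onto the configurations with $+1$ on $A$, and it multiplies the weight by $e^{2\sum_Dg_i}$. The two partition functions differ by a factor at most $e^{2d\beta|A|}$. So $\EE e^{2\eps|D|}\le e^{2d\beta|A|}$, and Jensen's inequality gives
\begin{equation}\label{eq:D}
\EE|D|\le d\beta|A|/\eps .
\end{equation}

Now take minus boundary conditions on $\La_n$. Let $C$ be the set of sites of $\La_n$ joined to $\La_n^c$ by open paths, and put $u_r=\EE|C\cap\La_r|$. For $1\le r\le n$, reveal all bonds incident to those sites outside $\La_r$ which lie in $\La_n^c$ or are joined to it by an open path avoiding $\La_r$. Let $A\subset C\cap L_r$ be the set of sites of $\La_r$ reached by revealed open bonds. The rest of the system is of the type just considered, and $C\cap\La_{r-1}\subset D$. By \eqref{eq:D},
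\[
u_{r-1}\le(d\beta/\eps)(u_r-u_{r-1}),\qquad\text{so}\qquad u_k\le\Big(\frac{d\beta}{d\beta+\eps}\Big)^{n-k}|\La_n| .
\]
For fixed $k$, the set $C$ therefore avoids $\La_k$ with probability tending to one as $n\to\infty$. Given $C$, the remaining spins have free boundary conditions. Griffiths' inequality gives $\nu^-_g(\omega_0)\ge F_k(g)$ for every $k$.
\end{proof}

For the rest of the section $V=\Z^d$. The next lemma says that a sparse periodic field dominates a small uniform one. The comparison of derivatives is in the spirit of \cite{AG}.

\begin{lemma}\label{lem:spread}
Let $X=x+k\Z^d$, $a>0$ and $\|g\|_\infty\le A$. There is $u=u(d,\beta,k,a,A)>0$ such that
$\nu^\pm_{g+a\one_X}(\omega_i)\ge\nu^\pm_{g+u}(\omega_i)$ for all $i$. If $g$ is periodic, then $\nu^-_{g+a\one_X}(\omega_i)\ge\nu^+_g(\omega_i)$.
\end{lemma}

\begin{proof}
Let $\La$ be a finite union of cubes $kv+[0,k)^d$, and consider fields bounded by $A+a+1$. Let $y\sim z$ be sites of $\La$. The conditional expectation $T_y$ of $\omega_y$ given all other spins is the hyperbolic tangent of the local field. Hence $T_y-c\,\omega_z$ is increasing for some constant $c\in(0,1)$. By FKG,
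\[
\Cov(\omega_i,\omega_y)\ge\Cov(\omega_i,T_y)\ge c\Cov(\omega_i,\omega_z),
\]
where the first inequality is an equality unless $i=y$. Each cube contains one site of $X$. Iterating along paths inside the cubes gives
\[
\sum_{y\in X\cap\La}\Cov(\omega_i,\omega_y)\ge c^{dk}k^{-d}\sum_{z\in\La}\Cov(\omega_i,\omega_z).
\]
Take $u=\min\{1,ac^{dk}k^{-d}\}$. Then the expectation of $\omega_i$ increases along the segment from $g+u$ to $g+a\one_X$. Letting $\La\uparrow\Z^d$ proves the first claim.

For periodic $g$, convexity of the pressure gives $\nu^-_{g+u'}=\nu^+_{g+u'}$ for all but countably many $u'$, by the standard argument of \cite{LM}. Choosing such a $u'\in(0,u)$ proves the second claim.
\end{proof}

\subsection{Chessboard estimates}

A \emph{$K$-block} is a set $(Kv+[0,K]^d)\cap\Z^d$ with $v\in\Z^d$. Its \emph{sides} are the one-dimensional edges of this cube, so a side consists of $K$ bonds. For a side $e$ put
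\[
S_e=\frac1K\sum_{\text{bonds }\{i,j\}\subset e}\frac{\omega_i+\omega_j}2 .
\]
For $m\in(0,1]$, a block is \emph{$m$-good} if either $S_e\ge m$ for all its sides or $S_e\le-m$ for all its sides. Otherwise it is \emph{$m$-bad}. Two good blocks with a common face have a common side, and therefore the same sign.

A function on $\Z^d$ is \emph{$K$-symmetric} if it is invariant under reflection in every hyperplane $\{i_k=aK\}$ with $a\in\Z$ and $1\le k\le d$. The orbits of the group generated by these reflections are called \emph{$K$-orbits}. Each of them meets each $K$-block exactly once. Let $P_{L,g}$ be the Ising measure on the torus $(\Z/L\Z)^d$. For $K$-symmetric $g$ define
\[
\zeta_K(g,m)=\sup_{L\in4K\N}P_{L,g}(\text{all $K$-blocks are $m$-bad})^{(K/L)^d}.
\]

\begin{lemma}\label{lem:chess}
Let $g$ be $K$-symmetric.
\begin{enumerate}
\item[(a)] For $L\in4K\N$, any $n$ distinct $K$-blocks are all $m$-bad with $P_{L,g}$-probability at most $\zeta_K(g,m)^n$.
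\item[(b)] If $R>2/m$ is an integer, then $\zeta_{RK}(g,m-2/R)\le R^{2d}\zeta_K(g,m)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the chessboard estimate of \cite{FILS}. We recall the proof, since $g$ need not be $K$-periodic. Let $\psi(\mathcal B)$ be the probability that all blocks in a collection $\mathcal B$ are bad, and put $z=\psi(\text{all blocks})^{(K/L)^d}>0$.

Two opposite reflection hyperplanes cut the torus into halves. Given the spins on the hyperplanes, the halves are independent and their laws are mirror images. By Cauchy-Schwarz, $\psi(\mathcal B)^2\le\psi(\mathcal B_1)\psi(\mathcal B_2)$, where $\mathcal B_k$ consists of the blocks of $\mathcal B$ in the $k$-th half and their mirror images. Since $|\mathcal B_1|+|\mathcal B_2|=2|\mathcal B|$, both collections maximize $\psi(\mathcal B)z^{-|\mathcal B|}$ if $\mathcal B$ does. Repeated reflections turn a nonempty maximizer into the collection of all blocks. So the maximum is $1$.

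(b) Suppose that an $RK$-block contains at most one $m$-bad $K$-block. Since $d\ge2$, its good $K$-blocks are connected through faces and have a common sign $s$. Each of its sides $e$ consists of $R$ small sides, at most one of which belongs to the bad block. Hence $sS_e\ge m-2/R$.

Thus every $(m-2/R)$-bad large block contains two $m$-bad small blocks. These can be chosen in at most $R^{2d}$ ways. A union bound and (a) finish the proof.
\end{proof}

\begin{lemma}\label{lem:base}
If $\beta>\beta_c$, there is $m\in(0,1]$ such that $\zeta_K(0,m)\to0$ as $K=4^k\to\infty$.
\end{lemma}

\begin{proof}
We use the FK-Ising model with $p=1-e^{-\beta}$. Call a cube $x+\La_r$ \emph{crossed} if it contains an open cluster which touches all its faces and includes every open path in the cube of $\ell^\infty$-diameter at least $r$. There is $c>0$ such that, for large $r$ and every boundary condition on $\La_{2r}$,
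\begin{equation}\label{eq:pis}
\La_r\text{ is crossed with probability at least }1-e^{-cr}.
\end{equation}
For $d\ge3$ this is due to \cite{Pis,Bod}; see \cite[Section 3.1]{DGR} and \cite[Section 2.3]{DLX} for this formulation. For $d=2$ it follows from planar duality and the exponential decay of subcritical connectivities under wired boundary conditions \cite{DRT}. Indeed, if no dual path of diameter $r/10$ meets $\La_r$, then $\La_r$ is crossed.

Let $r=2^k$ and $K=r^2$. Call a site \emph{far} if an open path joins it to a site at $\ell^\infty$-distance $r$. Apply \eqref{eq:pis} to the cubes $\La_{2^j}$ with $j_0\le j\le k$, for a large fixed $j_0$. With probability at least $1/2$ they are all crossed, and then their crossing clusters are connected. By FKG and finite energy, the origin is far with probability at least some $\theta>0$, uniformly in $r$ and in the boundary condition on $\La_{2r}$.

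For a side $e$ write $S_e=\sum_iw_i\omega_i$, and let $Y_e$ be the sum of the weights $w_i$ of the far sites. For a $K$-block $B$, let $\mathcal E_B$ be the event that all cubes $rv+\La_r$ meeting $B$ are crossed and that $Y_e\ge\theta/2$ for all sides of $B$. It depends only on the bonds in the $3r$-neighborhood of $B$.

Given all bonds outside that neighborhood, $\mathcal E_B$ fails with probability at most some $\delta_r\to0$. For the cubes this follows from \eqref{eq:pis} and a union bound. For $Y_e$, split the sites of $e$ into $5r$ classes according to their position modulo $5r$. Within a class the cubes $i+\La_{2r}$ are disjoint, so the indicators of being far dominate independent Bernoulli variables with mean $\theta$. Each class has at least $\lfloor r/5\rfloor$ sites, so Hoeffding's inequality and a union bound apply.

On $\mathcal E_B$ the crossing clusters of neighboring cubes are connected. An open path of diameter $r$ starting in $B$ lies in one of the cubes. Hence all far sites of $B$ belong to one cluster. Give the clusters independent uniform signs. Then $S_e=sY_e+Z_e$, where $s$ is the sign of that cluster and $Z_e$ is the contribution of the sites which are not far.

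Each cluster contributing to $Z_e$ has weight at most $2r/K$. Given the bonds, $Z_e$ is therefore centered with variance at most $2/r$. So $|Z_e|\le\theta/4$ for all sides, except with conditional probability $\delta_r'\to0$. If this holds and $\mathcal E_B$ occurs, then $B$ is $\theta/4$-good.

Finally, consider only the blocks $2Kv+[0,K]^d$, which make up a fraction $2^{-d}$ of all blocks. For large $r$ their $3r$-neighborhoods are disjoint. Given the bonds, the variables $Z_e$ of different such blocks are independent. All these blocks are thus bad with probability at most
\[
\EE\prod_B\big(\one_{\mathcal E_B^c}+\delta'_r\big)\le(\delta_r+\delta'_r)^{(L/2K)^d}.
\]
This proves the lemma with $m=\theta/4$.
\end{proof}

\section{Proofs for the time-evolved models}\label{sec:dyn}

Until Subsection~\ref{sec:hc} let $\beta<\infty$. For $\eta\in\Omega$, the \emph{constrained first-layer model} is the Ising model on $V(\eta)=\{i:\eta_i\ne0\}$ with field
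\[
g^\eta_i=h+h_t\eta_i .
\]
We write $\nu^\tau_\La[\eta]$ and $\nu^\pm[\eta]$ for its measures. We call $\eta$ \emph{regular} if $\nu^+[\eta]=\nu^-[\eta]$, and then write $\nu[\eta]$ for this measure. Regularity is not affected by changing finitely many sites.

Since $-\beta\one(\omega_i\omega_j=-1)=J\omega_i\omega_j-J|\omega_i\omega_j|$, the conditional law of $\omega_\La$ under $\PP$, given $\eta_\La$ and $\omega_{\La^c}=\tau_{\La^c}$, is $\nu_\La^\tau[\eta]$.

\subsection{The Gibbs property for the soft-core model}

The two-layer representation below follows \cite{EFHR,KK}. For a finite set $\Delta$, let $\eta^\Delta$ be $\eta$ with the sites of $\Delta$ emptied. For a configuration $\xi$ on $\Delta$ put
\[
W_\xi(\omega)=\sum_{\omega'\in E^\Delta}e^{-\mathcal H_\Delta(\omega'\omega_{\Delta^c})}\prod_{i\in\Delta}\alpha(\omega'_i)p_t(\omega'_i,\xi_i),\qquad W=\sum_\xi W_\xi .
\]
These are positive functions of $\omega_{\partial\Delta}$. For $\La\supset\Delta\cup\partial\Delta$, summing first over the spins in $\Delta$ gives
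\begin{equation}\label{eq:kernel}
\PP(\eta_\Delta=\xi\mid\eta_{\La\setminus\Delta},\ \omega_{\La^c}=\tau_{\La^c})=\frac{\nu^\tau_\La[\eta^\Delta](W_\xi)}{\nu^\tau_\La[\eta^\Delta](W)} .
\end{equation}
For each $\Delta$ these probabilities are bounded below, uniformly in $\La$, $\eta$ and $\tau$. Taking $\tau\equiv1$ and $\La\uparrow\Z^d$ we obtain
\[
\gamma^+_\Delta(\xi\mid\eta)=\nu^+[\eta^\Delta](W_\xi)\big/\nu^+[\eta^\Delta](W).
\]
As limits of conditional probabilities, these kernels form a specification.

\begin{lemma}\label{lem:gibbs}
If $\eta$ is regular, then $\gamma^+_\Delta(\xi\mid\cdot)$ is continuous at $\eta$, and $\mu_t(\xi\mid\eta_{\La\setminus\Delta})\to\gamma_\Delta^+(\xi\mid\eta)$ as $\La\uparrow\Z^d$. If $\mu_t$-almost every $\eta$ is regular, then $\gamma^+$ admits $\mu_t$.
\end{lemma}

\begin{proof}
By monotonicity and regularity, \eqref{eq:kernel} converges to $\gamma_\Delta^+(\xi\mid\eta)$ uniformly in $\tau$. The number $\mu_t(\xi\mid\eta_{\La\setminus\Delta})$ lies between the minimum and the maximum of \eqref{eq:kernel} over $\tau$. So does $\gamma^+_\Delta(\xi\mid\eta')$ for every $\eta'$ which agrees with $\eta$ on $\La$. This proves the first statement. The second follows by martingale convergence.
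\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(a) and \ref{thm:low}(a), and of recovery in Theorem~\ref{thm:main}(b)]
In these cases every $\eta$ is regular, by parts (a), (b) and (c) of Lemma~\ref{lem:uniq} respectively. For the second case use $|g^\eta|\ge h_t-h$ and $e^{-2h_t}=\tanh t$. For the third use $g^\eta\ge h-h_t>0$. Lemma~\ref{lem:gibbs} now shows that $\mu_t$ is Gibbs.
\end{proof}

The variational principle was used to prove almost sure quasilocality of decimated measures in \cite{FLR}. Here we combine it with the invertibility of $p_t$.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
The measure $\PP$ is a translation-invariant Gibbs measure on the alphabet $\{(a,b):\alpha(a)p_t(a,b)>0\}$. Its a priori measure is $\alpha(a)p_t(a,b)$ and its Hamiltonian is $\mathcal H(\omega)$. Define the translation-invariant measures
\[
\PP^\pm(d\omega,d\eta)=\mu_t(d\eta)\,\nu^\pm[\eta](d\omega).
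\]
Under each of $\PP$, $\PP^+$ and $\PP^-$, the configuration $\eta$ has law $\mu_t$, and the law of $\omega_\La$ given $\eta_\La$ is a mixture of the measures $\nu_\La^\tau[\eta]$. Changing $\tau$ changes these probabilities by a factor $e^{O(|\partial\La|)}$. So $\PP^\pm$ has zero specific relative entropy with respect to $\PP$. By the variational principle \cite[Section 15.4]{Geo}, $\PP^\pm$ is a Gibbs measure for the same specification as $\PP$.

In particular, under $\PP^\pm$ the law of $\eta$ given $\omega$ is $\prod_ip_t(\omega_i,\cdot)$. The matrix $p_t$ is invertible, so the law $\mu_t$ of $\eta$ determines the law of $\omega$. Hence $\PP^+=\PP=\PP^-$, and $\mu_t$-almost every $\eta$ is regular. Apply Lemma~\ref{lem:gibbs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\gamma$ be a quasilocal specification for $\mu_t$. Then $\mu_t(\xi\mid\eta_{\La\setminus\Delta})\to\gamma_\Delta(\xi\mid\eta)$ for every $\eta$. So $\gamma$ is positive and agrees with $\gamma^+$ at all regular $\eta$.

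Replacing $\alpha$ by $\alpha'$ does not change the constrained model, and it multiplies $W_\xi$ by $\prod_{i\in\Delta}\alpha'(\xi_i)/\alpha(\xi_i)$. Multiply $\gamma_\Delta(\xi\mid\eta)$ by the same factor and normalize. The result is a quasilocal specification which agrees with the specification $\gamma^+$ of $\alpha'$ at all regular $\eta$. By the preceding proof these have full $\mu'_t$-measure, so it admits $\mu'_t$.
\end{proof}

\subsection{Loss of the Gibbs property for the soft-core model}

We first derive consequences of the Gibbs property which do not depend on the initial measure.

\begin{lemma}\label{lem:nec}
Suppose that $\mu_t$ is Gibbs.
\begin{enumerate}
\item[(a)] The limit $f(\eta)=\lim_{\La\uparrow\Z^d}\EE(\omega_0\mid\eta_\La)$ exists and is continuous on $\{\eta_0\neq0\}$. It satisfies $\nu^-[\eta](\omega_0)\le f(\eta)\le\nu^+[\eta](\omega_0)$. If $\eta\in\{-1,1\}^{\Z^d}$ is periodic and $\eta\not\equiv1$, then $f(\eta)=\nu^+[\eta](\omega_0)$.
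\item[(b)] If $t<t_G$, then all periodic $\eta\in\{-1,1\}^{\Z^d}$ are regular. Moreover, there are $\eps_r\to0$ such that for all such $\eta,\eta'$,
\begin{align*}
|\nu[\eta](\omega_i)-\nu[\eta'](\omega_i)|&\le\eps_r\quad\text{if }\eta=\eta'\text{ on }i+\La_r,\\
|\Cov_{\nu[\eta]}(\omega_i,\omega_j)|&\le\eps_r\quad\text{if }j\notin i+\La_r .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $f_\La(\eta)=\EE(\omega_0\mid\eta_\La)$, and let $\eta^j$ be $\eta$ with the sign at $j$ reversed. Then
\[
\frac{\mu_t(\eta^0_\La)}{\mu_t(\eta_\La)}=\EE\big(e^{-2h_t\eta_0\omega_0}\mid\eta_\La\big)=\cosh 2h_t-\eta_0f_\La(\eta)\sinh 2h_t .
\]
The left side is a ratio of two single-site conditional probabilities of $\mu_t$. They are bounded below by \eqref{eq:kernel}, and they are averages of a uniformly continuous kernel over the configuration outside $\La$. So there are $\delta_r\to0$ with
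\begin{equation}\label{eq:cont}
|f_\La(\eta)-f_{\La'}(\eta')|\le\delta_r\qquad\text{if }\La,\La'\supset\La_r\text{ and }\eta=\eta'\text{ on }\La_r .
\end{equation}
Hence $f$ exists and is continuous. The two bounds hold because $f_\La(\eta)$ is an average of the numbers $\nu_\La^\tau[\eta](\omega_0)$.

Let $\eta\not\equiv1$ be periodic. For any $r$ we can choose $X=x+k\Z^d$ disjoint from $\La_r$ with $\eta=-1$ on $X$. Let $\eta'$ be $\eta$ reversed on $X$, so that $g^{\eta'}=g^\eta+2h_t\one_X$. By Lemma~\ref{lem:spread},
\[
f(\eta)+\delta_r\ge f(\eta')\ge\nu^-[\eta'](\omega_0)\ge\nu^+[\eta](\omega_0).
\]
Letting $r\to\infty$ gives $f(\eta)=\nu^+[\eta](\omega_0)$.

(b) With all signs reversed, the same argument gives $f(\eta)=\nu^-[\eta](\omega_0)$ for periodic $\eta\not\equiv-1$. Applied to all translates, the two identities show that every non-constant periodic $\eta$ is regular. A constant $\eta$ gives a nonzero constant field, so it is regular by Lemma~\ref{lem:uniq}(c) and spin-flip symmetry.

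The set of periodic configurations is translation invariant, so we may take $i=0$. The first estimate is then \eqref{eq:cont}. For the second, let $j\in\La\setminus\La_r$ and note that
\[
f_\La(\eta^j)-f_\La(\eta)=-\eta_j\sinh(2h_t)\,\frac{\Cov(\omega_0,\omega_j\mid\eta_\La)}{\EE(e^{-2h_t\eta_j\omega_j}\mid\eta_\La)} .
\]
The covariance is thus at most $e^{2h_t}\delta_r/\sinh 2h_t$ in absolute value. By regularity it converges to $\Cov_{\nu[\eta]}(\omega_0,\omega_j)$ as $\La\uparrow\Z^d$.
\end{proof}

The next proposition is the central step. Let $S^K$ denote $S_e$ for the side $e$ from $0$ to $(K,0,\dots,0)$. We write $\zeta_K(\eta,m)$ for $\zeta_K(g^\eta,m)$.

\begin{proposition}\label{prop}
For $m\in(0,1]$ there is $C_0=C_0(d,m)$ with the following property. Let $t<t_G$, and let $\underline\eta\le\overline\eta$ be $K$-symmetric elements of $\{-1,1\}^{\Z^d}$. Let $\mathcal C$ be the set of $\pm1$-valued $\eta$ with $\underline\eta\le\eta\le\overline\eta$. Assume the following for some $\kappa\ge1$.
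\begin{enumerate}
\item[(i)] On a torus with $L\in4K\N$, changing $\eta$ at one site within $\mathcal C$ multiplies $P_{L,g^\eta}(A)$ by at most $\kappa$, for every event $A$ which depends only on the spins on the sides of $K$-blocks.
\item[(ii)] $-\log\zeta_K(\eta,m)\ge C_0(1+\log\kappa)$ for every $K$-symmetric $\eta\in\mathcal C$.
\item[(iii)] $\nu^-[\underline\eta](S^K)\le0\le\nu^+[\overline\eta](S^K)$.
\end{enumerate}
Then $\mu_t$ is not Gibbs.
\end{proposition}

Condition (i) always holds with $\kappa=e^{4h_t}$.

\begin{proof}
Suppose that $\mu_t$ is Gibbs, so that Lemma~\ref{lem:nec}(b) applies. If $\eta$ is $K'$-symmetric, then $\nu[\eta]$ is invariant under the corresponding reflections. Therefore $s(\eta):=\nu[\eta](S^{K'})$ does not change when $K'$ is replaced by a multiple. Set
\[
R_n=\lceil8/m\rceil(n+1)^2,\quad K_0=K,\quad K_{n+1}=R_nK_n,\quad m_0=m,\quad m_{n+1}=m_n-2/R_n .
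\]
Then $m_n\ge m/2$ for all $n$.

\emph{Bisection.} We construct $K_n$-symmetric $\eta^{(n)},\tilde\eta^{(n)}\in\mathcal C$ which differ on at most one $K_n$-orbit and satisfy
\begin{equation}\label{eq:sign}
s(\eta^{(n)})\le0\le s(\tilde\eta^{(n)}).
\end{equation}
For $n=0$, pass from $\underline\eta$ to $\overline\eta$ by changing one $K$-orbit at a time. By (iii), some consecutive pair satisfies \eqref{eq:sign}. Given the $n$-th pair, split the orbit on which it differs into $K_{n+1}$-orbits. Pass from $\eta^{(n)}$ to $\tilde\eta^{(n)}$ by changing these one at a time, and again choose a consecutive pair satisfying \eqref{eq:sign}.

\emph{Bad blocks become rare.} On a torus with $N$ blocks of size $K_{n+1}$, the configurations $\eta^{(n+1)}$ and $\eta^{(n)}$ differ in at most $R_n^dN$ sites. By (i) and Lemma~\ref{lem:chess}(b),
\[
\zeta_{K_{n+1}}(\eta^{(n+1)},m_{n+1})\le\kappa^{R_n^d}\,\zeta_{K_{n+1}}(\eta^{(n)},m_{n+1})\le\kappa^{R_n^d}R_n^{2d}\,\zeta_{K_n}(\eta^{(n)},m_n)^2 .
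\]
So $\ell_n=-\log\zeta_{K_n}(\eta^{(n)},m_n)$ satisfies $\ell_{n+1}\ge2\ell_n-2d\log R_n-R_n^d\log\kappa$. Define
\[
C_0=1+\sum_{n\ge0}2^{-n-1}(2d\log R_n+R_n^d)<\infty .
\]
Then (ii) gives $\ell_n\ge2^n$. Since $\eta^{(n)}$ is regular, its torus measures converge to $\nu[\eta^{(n)}]$. By Lemma~\ref{lem:chess}(a),
\begin{equation}\label{eq:gap}
\nu[\eta^{(n)}]\big(|S^{K_n}|<m/2\big)\le e^{-2^n}.
\end{equation}

\emph{The contradiction.} Fix $r$ and let $K_n>r$. At most $3(2r+1)$ sites of the side defining $S^{K_n}$ are within $\ell^\infty$-distance $r$ of a given $K_n$-orbit. By Lemma~\ref{lem:nec}(b),
\[
s(\tilde\eta^{(n)})-s(\eta^{(n)})\le\eps_r+\frac{6(2r+1)}{K_n},\qquad
\Var_{\nu[\eta^{(n)}]}(S^{K_n})\le\eps_r+\frac{2r+1}{K_n}.
\]
Let $n\to\infty$ and then $r\to\infty$. In view of \eqref{eq:sign}, both the mean and the variance of $S^{K_n}$ under $\nu[\eta^{(n)}]$ tend to zero. This contradicts \eqref{eq:gap}.
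\end{proof}

\begin{proof}[Proof of the loss of the Gibbs property in Theorem~\ref{thm:main}(b)]
Take $m$ from Lemma~\ref{lem:base}, and fix $K=4^k\ge4$ with
\[
-\log\zeta_K(0,m)\ge C_0(4h+5)+4h+2 .
\]
Put $b=h_t-h$. We verify the assumptions of Proposition~\ref{prop} for all sufficiently small $b>0$, which proves the claim. Assume $b\le K^{-d}$. Then (i) holds with $\kappa=e^{4h+4}$. Let $\underline\eta\equiv-1$. Its field is $-b$, so the first inequality in (iii) holds.

If $h=0$, let $\overline\eta\equiv1$. Its field is positive, so the second inequality in (iii) holds.

If $h>0$, let $\overline\eta=1$ exactly on the set $X=(K/2,\dots,K/2)+K\Z^d$ of block centers. Its field is at least $-b+2h\one_X$. Let $u$ be the constant of Lemma~\ref{lem:spread} for $k=K$, $a=2h$ and $A=1$. For $b\le u$ we get $\nu^+[\overline\eta](\omega_i)\ge\nu^+_{u-b}(\omega_i)\ge0$, so again (iii) holds.

In both cases every $\eta\in\mathcal C$ satisfies $\sum_i|g_i^\eta|\le(2h+1)N$ on a torus with $N$ blocks. For $K$-symmetric $\eta\in\mathcal C$ this gives $\zeta_K(\eta,m)\le e^{4h+2}\zeta_K(0,m)$, and (ii) follows.
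\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
At $t=t_G$ the field $g^\eta$ takes the values $0$ and $2h$ on $V(\eta)$.

Let $\alpha(0)>0$ and suppose that $\mu_t$ is Gibbs. For $\eta\equiv-1$, Lemma~\ref{lem:nec}(a) shows that $f(\eta)$ is the spontaneous magnetization, which is positive. Now take $\eta=-1$ on $\La_n$ and $\eta=0$ elsewhere. The constrained model is then a finite Ising model in zero field, so $f(\eta)=0$. This contradicts the continuity of $f$.

Let $\alpha(0)=0$. Among the configurations with given values on $\La_n$, the smallest and the largest are those equal to $-1$ and to $1$ outside $\La_n$. By GHS, their values of $\nu^+[\eta](\omega_i)$ differ by at most
\[
2h\sum_{j\notin\La_n}\Cov_{\nu_0^+}(\omega_i,\omega_j).
\]
These zero-field covariances decay exponentially for $\beta>\beta_c$. This is \cite[Theorem 1.1]{DGR} for $d\ge3$ and is classical for $d=2$. By monotone coupling, $\eta\mapsto\nu^+[\eta]$ is therefore continuous.

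Outside $\Delta$, the measure $\nu^+[\eta^\Delta]$ is obtained from $\nu^+[\eta]$ by reweighting with a positive local function. So $\gamma^+$ is quasilocal. By Lemma~\ref{lem:uniq}(c), $\mu$ is unique and hence translation invariant. The proof of Theorem~\ref{thm:as} shows that $\gamma^+$ admits $\mu_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(b)]
Put $c=d\beta-h_t$. The hypothesis says that $c\ge C(1+h)/2$ and $h_t>h$. We distinguish two cases, using a constant $C_1=C_1(d)$ chosen below, and we take $C\ge2C_1$. A bond $\{i,j\}$ is \emph{broken} if $\omega_i\ne\omega_j$. Each bond lies in at most $2^{d-1}$ blocks, and $N$ denotes the number of blocks of the torus.

\emph{Case 1: $h_t\ge C_1(1+h)$.} Let $m=1/2$ and fix $K\in4\N$ with
\[
K\ge d2^{d+2}\big(1+(8d+4)C_0\big).
\]
Let $\overline\eta$ be the checkerboard configuration which equals $1$ on the even sites. Let $\underline\eta$ be obtained by reversing it on the set $X$ of block centers, all of which are even. These are the only $K$-symmetric elements of $\mathcal C$. Their torus weights are the exponentials of
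\[
\sum_{\substack{x\sim y\\ x\text{ even}}}\Big(J\omega_x\omega_y+\frac{h_t}{2d}(\omega_x-\omega_y)\Big)-2h_t\sum_{x\in X'}\omega_x+h\sum_i\omega_i ,
\]
with $X'=\emptyset$ for $\overline\eta$ and $X'=X$ for $\underline\eta$. A broken bond lowers its term by at least $2J-h_t/d=c/d$. Relative to $\omega\equiv-1$, a configuration therefore has weight at most
\begin{equation}\label{eq:energy}
\exp\Big(2hK^dN-\frac cd\,\#\{\text{broken bonds}\}-4h_t\,\#\{x\in X':\omega_x=1\}\Big).
\end{equation}

We check (i). Put $n_i=\one(\omega_i\ne\eta_i)$. Up to a constant, the weight of $\omega$ is
\[
\prod_i\lambda_i^{n_i}\prod_{i\sim j,\ \eta_i\ne\eta_j}e^{-4Jn_in_j}\prod_{i\sim j,\ \eta_i=\eta_j}e^{-2J|n_i-n_j|},
\]
where the last two products run over bonds and
\[
\log\lambda_i=2J\,\#\{j\sim i:\eta_j\ne\eta_i\}-2h_t-2h\eta_i\le2c+2h .
\]
Let $U$ consist of a center $x$ and its neighbors. It meets no side of a block. Changing $\eta_x$ affects only the factors which involve $U$. For $\eta\in\mathcal C$, a bond with $\eta_i=\eta_j$ which meets $U$ lies inside $U$. So the product of these factors is $1$ when $n=0$ on $U$, and its sum over the values of $n$ on $U$ lies between $1$ and $(1+e^{2c+2h})^{2d+1}$. Hence (i) holds with $\log\kappa=(4d+2)(2c+2h+1)$.

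We check (ii). Suppose that a block has fewer than $K/8$ broken bonds. In each of its two-dimensional faces, fewer than $K/8$ rows and fewer than $K/8$ columns are non-constant. The constant rows and columns intersect, so they have a common sign $s$. Hence $sS_e\ge3/4$ for the four sides of the face. The faces are connected through common sides, so the block is $1/2$-good. If all blocks are bad, there are thus at least $NK/2^{d+2}$ broken bonds. There are $2^{K^dN}$ configurations, so \eqref{eq:energy} gives
\[
-\log\zeta_K(\eta,1/2)\ge\frac{cK}{d2^{d+2}}-(2h+1)K^d .
\]
By the choice of $K$, this is at least $C_0(1+\log\kappa)$ when $c\ge C_1(1+h)$ and $C_1$ is large.

We check (iii). Let $e_1=(1,0,\dots,0)$. At $h=0$, a unit shift combined with a spin flip shows that $\nu^+[\overline\eta](\omega_0)=-\nu^-[\overline\eta](\omega_{e_1})$. Hence $\nu^+[\overline\eta](S^K)\ge0$, and by monotonicity this remains true for $h\ge0$.

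For $\underline\eta$, a block on which $\omega\not\equiv-1$ contains a broken bond or has $\omega=1$ at its center. By \eqref{eq:energy}, there are at least $N/4$ such blocks with probability at most
\[
\exp\Big(N\Big[(2h+1)K^d-\frac{\min\{c,h_t\}}{d2^{d+1}}\Big]\Big).
\]
For large $C_1$ this tends to zero as $N\to\infty$. All blocks are equivalent under the reflections. So under any limit of the torus measures, a given block has $\omega\equiv-1$ with probability at least $3/4$. Hence $\nu^-[\underline\eta](S^K)\le-1/2$.

\emph{Case 2: $h_t<C_1(1+h)$.} Take $K=1$, $m=1$, $\underline\eta\equiv-1$, $\overline\eta\equiv1$ and $\kappa=e^{4h_t}$. Then (i) and (iii) hold. Every bad block contains a broken bond, so comparison with a constant configuration gives
\[
-\log\zeta_1(\eta,1)\ge2^{1-d}\beta-2(h+h_t)-1 .
\]
Since $d\beta\ge c\ge C(1+h)/2$, condition (ii) holds when $C$ is large.

In both cases Proposition~\ref{prop} shows that $\mu_t$ is not Gibbs.
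\end{proof}

\subsection{Time-evolved hard-core model}\label{sec:hc}

Now $\beta=\infty$, and every connected set of particles has a constant sign at time zero. We use the cluster representation of \cite{JK,KK}, together with the following fact.

\begin{lemma}\label{lem:minus}
If $h>0$ and $\mu\in\G(\infty,\alpha)$, then $\mu$-almost surely there is no infinite cluster of minus particles.
\end{lemma}

\begin{proof}
The specification is monotone for the order $-1<0<1$, so there is a smallest Gibbs measure $\mu^-$, and it is translation invariant \cite{GHM}. The event in question is decreasing, so it suffices to treat $\mu^-$. Let $\theta$ be the $\mu^-$-probability that the origin lies in an infinite minus cluster.

Let $D$ be the set of sites of $\La_{n-1}$ joined to $L_n=\La_n\setminus\La_{n-1}$ by a path of minus particles. Empty $L_n$ and reverse the signs on $D$. The new configuration is admissible, and its weight is at least $e^{2h|D|}\alpha(0)^{|L_n|}$ times the old one. The old configuration can be recovered from the new one and $\omega_{L_n}$, because $D$ is the union of the clusters in $\La_{n-1}$ adjacent to a minus site of $L_n$. Hence $\mu^-(e^{2h|D|})\le(3/\alpha(0))^{|L_n|}$. Jensen's inequality gives $2h\theta|\La_{n-1}|\le|L_n|\log(3/\alpha(0))$ for all $n$, so $\theta=0$.
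\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hc}]
Let $t\le t_G$, so that $h-h_t\le0<h+h_t$. Let $\eta$ be occupied exactly on $\{e_1,\dots,ne_1\}$, and put $s=\sum_{k=1}^n(h+h_t\eta_{ke_1})$. Choosing the signs one after another, we can ensure $|s|\le h+h_t$. Given $\eta$ on $\La_{n+2}\setminus\{0\}$, the probabilities of the values $0$ and $\pm1$ at the origin are proportional to
\[
\alpha(0)\cosh s\qquad\text{and}\qquad\frac{\sqrt{\alpha(1)\alpha(-1)}}{2\cosh h_t}\cosh(s+h\pm h_t).
\]
For bounded $s$ they are bounded below, and the ratio of the last two is strictly increasing in $s$. Adding a plus particle at $(n+1)e_1$ increases $s$ by $h+h_t$. It therefore changes these probabilities by an amount bounded below uniformly in $n$. So $\mu_t$ is not Gibbs.

Let $t>t_G$, so that $g^\eta\ge h-h_t>0$. Let $\nu[\eta]$ give independent signs to the clusters $Q$ of $V(\eta)$, with mean $\tanh\sum_{i\in Q}g^\eta_i$, which is $1$ for infinite $Q$. Large clusters are plus with probability uniformly close to one, so $\nu[\eta]$ is continuous in $\eta$. Since $W\ge\alpha(0)^{|\Delta|}$, the kernels
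\[
\gamma_\Delta(\xi\mid\eta)=\nu[\eta^\Delta](W_\xi)\big/\nu[\eta^\Delta](W)
\]
are continuous.

Formula \eqref{eq:kernel} remains valid $\PP$-almost surely. Here $\nu_\La^\tau[\eta^\Delta]$ gives a cluster in $\La\setminus\Delta$ adjacent to a particle of $\tau_{\La^c}$ the sign of that particle, and treats the other clusters as above. By Lemma~\ref{lem:minus}, with probability tending to one as $\La\uparrow\Z^d$, no minus path of $\omega$ joins $\partial\Delta$ to $\La^c$. In that case the laws of $\omega_{\partial\Delta}$ under $\nu^\tau_\La[\eta^\Delta]$ and $\nu[\eta^\Delta]$ differ only through clusters which reach from $\partial\Delta$ to the boundary of $\La$. Under both measures these are plus with probability uniformly close to one.

Hence \eqref{eq:kernel} converges to $\gamma_\Delta(\xi\mid\eta)$ in $L^1(\PP)$. By martingale convergence, $\gamma_\Delta$ is a version of the conditional probabilities of $\mu_t$. The kernels are thus consistent almost surely. They are continuous and $\mu_t$ has full support, so they are consistent everywhere, and $\mu_t$ is Gibbs.
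\end{proof}

\end{document}
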